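\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hpg}[5]{{}_{#1}\mbox{\rm F}_{\!#2}\!
  \left(\left.{#3 \atop #4}\right| #5 \right)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title{Dihedral hypergeometric functions\\ and fractional parts of powers of $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The distance from $(3/2)^n$ to the nearest integer is shown to exceed $0.587^n$
for all $n$ beyond an effectively computable bound. This improves Zudilin's
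estimate $0.5803^n$ of 2007, and the new bound allows a rational multiplier.
The proof uses Hankel determinants of dihedral Gauss hypergeometric values.
A quadratic pull-back splits each value into two terminating sums.
The hypergeometric series converges to their difference in $\RR$ and to their sum in $\QQ_3$,
while one of the two is $2$-adically small.
\end{abstract}

\section{Introduction}

Let $\|x\|$ denote the distance from a real number $x$ to the nearest integer.
Lower bounds for $\|(3/2)^n\|$ are of classical interest because of Waring's problem.
The inequality
\begin{equation} \label{eq:waring}
\|(3/2)^n\|>(3/4)^n
\end{equation}
implies the formula $g(n)=2^n+\lfloor(3/2)^n\rfloor-2$ for the least number of $n$th powers
that suffices to represent every positive integer; see \cite{bennett}.
Mahler \cite{mahler} proved that $\|(3/2)^n\|>c^n$ for any $c<1$ and all large $n$,
but his proof gives no way of bounding the exceptional $n$.

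Effective results are much weaker. The trivial constant $c=1/2$ was first improved,
very slightly, by Baker and Coates \cite{bakercoates}. Pad\'e approximation of
binomial functions then gave the constants
\[
\begin{array}{ll}
c=0.5358 & \mbox{(Beukers \cite{beukers}, 1981)},\\
c=0.5769 & \mbox{(Dubickas \cite{dubickas}, 1990)},\\
c=0.5770 & \mbox{(Habsieger \cite{habsieger}, 2003)},\\
c=0.5803 & \mbox{(Zudilin \cite{zudilin}, 2007)}.
\end{array}
\]
The recent paper \cite[Remark 5.13]{stephan} records that nothing effective
is known beyond $0.5803$, and that no bound of comparable strength is available
with a general rational multiplier. We prove that
\begin{equation} \label{eq:main}
\|q\,(3/2)^n\|>0.587^{\,n} \qquad\mbox{for all integers } n\ge n_0,\quad 1\le q\le 1.0001^n,
\end{equation}
with an effectively computable $n_0$. We do not compute $n_0$, and the problem of
making (\ref{eq:waring}) effective remains open.

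The starting point is the treatment of dihedral hypergeometric functions by
Vidunas \cite{vidunas}. If two local exponent differences of a hypergeometric
equation are half-integers, a quadratic pull-back makes the monodromy cyclic,
and the solutions become combinations of two terminating sums with elementary factors.
We apply this splitting at the argument $9/25$, which is small both in $\RR$ and in $\QQ_3$.
The binomial series for $\sqrt{1-9/25}$ converges to $4/5$ in the first field and to $-4/5$
in the second. Hence one dihedral series produces two different rational numbers.
One is small in $\RR$, the other is small in $\QQ_3$, and their difference is small in $\QQ_2$;
see Section \ref{sc:key}. Diagonal Pad\'e approximants to binomial functions are the special
case in which one of the half-integers is $\pm1/2$. We let both half-integers be large.

These numbers are used as entries of Hankel determinants of size proportional to $n$.
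Such determinants were proposed for irrationality proofs by Zudilin \cite{zudilindet};
see also Brown \cite{brown}. The closest work in technique is that of Davidson and Raja \cite{davidsonraja}
on the irrationality measure of $\zeta(3)$, together with the papers cited there. They also expand
a perturbed determinant into integrals over a real interval and a contour, and they
gain prime factors from ranks modulo $p$. The removal of common prime factors
from hypergeometric approximants goes back to Chudnovsky \cite{chudnovsky}.
A different Diophantine use of dihedral functions, as generating series for approximations
to high order roots, is due to Calegari, Dimitrov and Tang \cite{cdt}.

Section \ref{sec:bound} introduces the determinants, shows that they cannot vanish for two
consecutive sizes, and derives (\ref{eq:main}) from a lower and an upper estimate.
Section \ref{sec:arith} proves the lower estimate by considering each prime separately.
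Section \ref{sec:analytic} proves the upper estimate by comparison with two Selberg integrals.
The numerical work amounts to a few dozen logarithms.

\section{Preliminary results}

We write $(x)_+=\max(x,0)$. The $p$-adic valuation is $\ord_p$, and
$V(x_1,\ldots,x_h)=\prod_{a<b}(x_b-x_a)$ is the Vandermonde product.
Standard facts on hypergeometric functions can be found in \cite{aar}.

\subsection{Hankel determinants}

For a linear functional $\mu$ on $\QQ[v]$, put
$\Delta_h=\det\big(\mu(v^{a+b})\big)_{0\le a,b<h}$ and $\Delta_0=1$.
By Heine's formula, $h!\,\Delta_h$ is the result of applying $\mu$ to each variable of
$V(v_1,\ldots,v_h)^2$. If $\mu=\alpha\mu_1+\beta\mu_2$, the symmetry of $V^2$ gives
\begin{equation} \label{eq:heine}
\Delta_h=\sum_{\ell+j=h}\frac{\alpha^\ell\,\beta^j}{\ell!\,j!}\;[\mu_1,\mu_2]_{\ell,j}.
\end{equation}
Here $[\mu_1,\mu_2]_{\ell,j}$ is obtained by applying $\mu_1$ to $\ell$ variables of $V^2$,
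and $\mu_2$ to the other $j$ variables.

We need a case of Selberg's integral \cite[Theorem 8.1.1]{aar}, and of its Cauchy form
\cite[Section 1]{forrester}. For $\alpha,\beta>0$ and $b>j-\frac12$,
\begin{align} \label{eq:selberg}
\frac1{\ell!}\int_{[0,1]^\ell}V(x)^2\prod_{k=1}^{\ell}x_k^{\alpha-1}(1-x_k)^{\beta-1}dx_k
&=\prod_{k=0}^{\ell-1}\frac{k!\,\Gamma(\alpha+k)\,\Gamma(\beta+k)}{\Gamma(\alpha+\beta+\ell+k-1)},\\
\label{eq:cauchy}
\frac1{j!}\int_{\RR^j}V(t)^2\prod_{k=1}^{j}\frac{dt_k}{(1+t_k^2)^{b}}
&=\pi^j\,2^{j(j-2b+1)}\prod_{k=0}^{j-1}\frac{k!\,\Gamma(2b-j-k)}{\Gamma(b-k)^2}.
\end{align}

\subsection{The quadratic pull-back}

The double covering $y^2=v\,(v-9)$ of the $v$-line is parametrized by
\begin{equation} \label{eq:param}
v=\frac{9\,(u+1)^2}{4u},\qquad y=\frac{9\,(u^2-1)}{4u}.
\end{equation}
We have
\begin{equation} \label{eq:param2}
\frac{dv}{y}=\frac{du}{u},\qquad v-25=\frac{(u-9)(9u-1)}{4u}.
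\end{equation}
For $f\in\QQ[v,(v-25)^{-1}]$ define the rational numbers
\[
\rho_0(f)=\Res_{u=0}\frac{f\,dv}{y},\qquad \rho_1(f)=\Res_{u=9}\frac{f\,dv}{y}.
\]
The point $u=0$ lies above $v=\infty$. Hence $\rho_0(f)$ depends only on the polynomial
part of $f$, and
\begin{equation} \label{eq:rho0}
\rho_0(v^k)=c_k:=\binom{2k}{k}\left(\frac94\right)^{k}\qquad(k\ge0).
\end{equation}
The point $u=9$ is $(v,y)=(25,20)$, so
\begin{equation} \label{eq:rho1}
\rho_1(f)=\frac1{20}\,\Res_{x=0}\;f(25+x)
\left(1+\frac{x}{25}\right)^{-1/2}\left(1+\frac{x}{16}\right)^{-1/2}dx.
\end{equation}
Recall that $(1+4x)^{-1/2}\in\ZZ[[x]]$. It follows that
\begin{equation} \label{eq:integral}
\rho_0(f)\in\ZZ[\tfrac12],\quad \rho_1(f)\in\ZZ[\tfrac1{10}]
\qquad\mbox{for } f\in\ZZ[v,(v-25)^{-1}].
\end{equation}

\subsection{The key observation}
\label{sc:key}

Let us set
\[
I=\rho_0-\rho_1,\qquad J=\rho_0+\rho_1.
\]

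\begin{lemma} \label{th:twosums}
Let $\sum_k f_kv^k$ be the Taylor series at $v=0$ of $f\in\QQ[v,(v-25)^{-1}]$.
Then $\sum_k f_kc_k$ converges to $I(f)$ in $\RR$, and to $J(f)$ in $\QQ_3$. Moreover,
\begin{equation} \label{eq:euler}
I(f)=\frac1\pi\int_0^9\frac{f(x)\,dx}{\sqrt{x\,(9-x)}}.
\end{equation}
\end{lemma}
\begin{proof}
For a polynomial $f$ we have $\rho_1(f)=0$, and the first claim is (\ref{eq:rho0}).
It remains to consider $f=(25-v)^{-e-1}$ with $e\ge0$, for which $\rho_0(f)=0$.

The series $\Psi(v)=\sum_k c_kv^{-k-1}$ and its derivatives converge at $v=25$ in both fields.
It satisfies
\[
v\,(v-9)\,\Psi^2=1,\qquad v\,(v-9)\,\Psi'+\left(v-\tfrac92\right)\Psi=0.
\]
The branch of $1/y$ with the value $1/20$ at $v=25$ solves the same differential equation.
Therefore $\Psi^{(e)}(25)=20\,\Psi(25)\cdot(1/y)^{(e)}(25)$ in either field, and
\[
\sum_k f_kc_k=\frac{(-1)^e}{e!}\,\Psi^{(e)}(25)=-20\,\Psi(25)\,\rho_1(f).
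\]
The number $20\,\Psi(25)$ equals $\pm1$. In $\RR$ it is positive. In $\QQ_3$ it is
congruent to $20/25\equiv-1$ modulo $3$. This proves the first claim.
Formula (\ref{eq:euler}) holds for $f=v^k$, and then in general by termwise integration.
\end{proof}

We apply the lemma to the functions
\begin{equation} \label{eq:w}
w=\frac{v^A\,(v-9)^B}{(v-25)^C}
\end{equation}
with positive integers $A,B,C$. In this case (\ref{eq:euler}) is Euler's integral:
\[
I(w)=(-1)^{B+C}\,\frac{9^{A+B}\left(\frac12\right)_A\left(\frac12\right)_B}{25^C\,(A+B)!}\;
\hpg21{A+\frac12,\;C}{A+B+1}{\frac9{25}}.
\]
The local exponent differences are $A+B$, $B-C+\frac12$ and $A-C+\frac12$,
so the function belongs to the dihedral family. The equality $I(w)=\rho_0(w)-\rho_1(w)$ is its
splitting into two terminating sums; compare \cite[Sections 3 and 5]{vidunas}.
The number $J(w)$ is divisible by $9^{A+B}$ in $\ZZ_3$. If $B>C$, then $\rho_1(w)$ is
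divisible by a much higher power of $2$ than the general bound for $\rho_0(w)$ provides.
Precise statements are in Section \ref{sc:small}.

\begin{remark} \rm
For $A=C$ one local exponent difference is $1/2$, and a quadratic transformation leads
to diagonal Pad\'e approximants of $T^{A+B}$ at $T=1$. For instance,
$(A,B,C)=(1,2,1)$ gives $J=7\cdot9^3/8$, $I=-17/8$ and $\rho_1=320$.
The relation $J-I=2\rho_1$ becomes $7\cdot9^3+17=5\cdot2^{10}$. This is the value at $T=9$
of the identity $(T-2)\,T^3+(2T-1)=(T-1)^3(T+1)$.
\end{remark}

\section{The effective bound}
\label{sec:bound}

\begin{theorem} \label{th:main}
There is an effectively computable $n_0$ such that $\|q\,(3/2)^n\|>0.587^{\,n}$
for all integers $n\ge n_0$ and $1\le q\le1.0001^n$.
\end{theorem}
\begin{proof}
Suppose that the inequality fails for a pair $n,q$ with $1\le q\le1.0001^n$ and $n\ge143$.
Then $3^nq=2^nM+r$ with integers $M,r$ and $|r|\le(2\cdot0.587)^n$. Put
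\[
\eps=\frac{r}{3^n},\qquad \kappa=\log\frac{1.5}{0.587}=0.9381955\ldots.
\]
The rational number $\eps$ is $p$-integral for every $p\neq3$, and
\begin{equation} \label{eq:eps}
|\eps|\le e^{-\kappa n},\qquad \ord_2(q-\eps)\ge n,\qquad \ord_3\eps\ge-n.
\end{equation}
Let $m=\lfloor n/143\rfloor$, and take $w$ as in (\ref{eq:w}) with
\begin{equation} \label{eq:context}
A=23m,\qquad B=41m,\qquad C=26m.
\end{equation}
Define a functional $\mu:\QQ[v]\to\QQ$ by any of the equivalent formulas
\begin{align}
\label{eq:muIJ} \mu(f)&=q\,I(wf)-\eps\,J(wf)\\
\label{eq:mu01} &=-(q+\eps)\,\rho_1(wf)+(q-\eps)\,\rho_0(wf)\\
\label{eq:muI1} &=(q-\eps)\,I(wf)-2\eps\,\rho_1(wf).
\end{align}
Let $\Delta_h$ be its Hankel determinants.
By Lemma \ref{th:nonzero} below, we can choose $h\in\{5m,\,5m+1\}$ with $\Delta_h\neq0$.
Theorems \ref{th:lower} and \ref{th:upper} give
\[
147.15\,m^2-o(m^2)\;\le\;\log|\Delta_h|\;\le\;146.88\,m^2+O(m\log m).
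\]
Both error terms are effective and do not depend on $q$ or $r$. Hence $m$, and with it $n$,
is effectively bounded.
\end{proof}

The notation of this proof is kept in the next lemma and in Sections
\ref{sec:arith} and \ref{sec:analytic}. All implied constants are absolute and effective.
The proof of the lemma adapts a classical argument for orthogonal polynomials whose
weight satisfies a first order differential equation \cite{shohat}.

\begin{lemma} \label{th:nonzero}
No two consecutive determinants $\Delta_h$ are zero.
\end{lemma}
\begin{proof}
Put
\[
\varphi=v\,(v-9)\,(v-25),\qquad
\psi=\varphi\cdot\left(\frac{A+\frac12}{v}+\frac{B+\frac12}{v-9}+\frac{1-C}{v-25}\right).
\]
The polynomial $\psi$ is quadratic, with the leading coefficient $38m+2$.
For a polynomial $f$, the form $(\varphi f'+\psi f)\,w\,dv/y$ is the differential of
$\varphi fw/y\in\QQ(u)$. Its residues vanish, so
\begin{equation} \label{eq:pearson}
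\mu(\varphi f'+\psi f)=0.
\end{equation}

If the claim is false, there is $d\ge0$ with $\Delta_d\neq0$ and $\Delta_{d+1}=\Delta_{d+2}=0$.
Let $P$ be the monic polynomial of degree $d$ with $\mu(Pv^k)=0$ for $0\le k<d$.
Then $\Delta_{d+1}=\Delta_d\,\mu(Pv^d)$, so $\mu(Pv^d)=0$. In the basis
$1,v,\ldots,v^{d-1},P,vP$ we next find $\Delta_{d+2}=-\Delta_d\,\mu(Pv^{d+1})^2$. Hence
\begin{equation} \label{eq:orth}
\mu(PQ)=0\qquad\mbox{whenever }\deg Q\le d+1.
\end{equation}

Write $\varphi P'=PU+R$ with $\deg U\le2$ and $\deg R<d$. For any polynomial $Q$,
formula (\ref{eq:pearson}) with $f=PQ$ reads
\begin{equation} \label{eq:PQ}
\mu(RQ)+\mu\big(P\,(UQ+\varphi Q'+\psi Q)\big)=0.
\end{equation}
If $\deg Q<d$, the second term vanishes by (\ref{eq:orth}). As $\Delta_d\neq0$, this forces $R=0$.
For $Q=v^k$, the polynomial $UQ+\varphi Q'+\psi Q$ has degree $k+2$, with the
leading coefficient $d+k+38m+2$. These polynomials together with $1$ and $v$ span $\QQ[v]$.
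By (\ref{eq:orth}) and (\ref{eq:PQ}), $\mu$ vanishes on all multiples of $P$.

Now take $f=P^2v^A(v-9)^B(v-25)^C$. Then $wf$ is the square of a nonzero polynomial.
Therefore $\rho_1(wf)=0$, and $I(wf)>0$ by (\ref{eq:euler}). Since $|\eps|<1\le q$,
formula (\ref{eq:muI1}) gives $\mu(f)\neq0$, a contradiction.
\end{proof}

\begin{corollary}
Let $a,b$ be positive integers. If $n\ge n_0$ and $1.0001^n\ge a$, then
\[
\left\|\frac ab\left(\frac32\right)^{n}\right\|>\frac{0.587^{\,n}}{b}.
\]
\end{corollary}
\begin{proof}
Use $\|bx\|\le b\,\|x\|$ and Theorem \ref{th:main} with $q=a$.
\end{proof}

\section{Arithmetic estimates}
\label{sec:arith}

\begin{theorem} \label{th:lower}
If $h\in\{5m,5m+1\}$ and $\Delta_h\neq0$, then $\log|\Delta_h|\ge147.15\,m^2-o(m^2)$.
\end{theorem}
\begin{proof}
We have $\log|\Delta_h|=\sum_p\ord_p\Delta_h\cdot\log p$, and
\[
\frac{5639}{32}\log2-\frac{225}{8}\log3-\frac92\log5=84.0045\ldots.
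\]
Add the bounds of Lemmas \ref{th:small} and \ref{th:sum} below.
\end{proof}

\subsection{The primes $2$, $3$ and $5$}
\label{sc:small}

\begin{lemma} \label{th:small}
For $h\in\{5m,5m+1\}$ we have, up to error terms $O(m)$,
\[
\ord_2\Delta_h\ge\frac{5639}{32}\,m^2,\qquad
\ord_3\Delta_h\ge-\frac{225}{8}\,m^2,\qquad
\ord_5\Delta_h\ge-\frac92\,m^2.
\]
\end{lemma}
\begin{proof}
We estimate each term of (\ref{eq:heine}). The valuation of $\ell!\,j!$ is $O(m)$.
Let $\xi,\eta$ be affine coordinates on the $v$-line such that
$\ord_p\mu_1(\xi^k)\ge a$ and $\ord_p\mu_2(\eta^k)\ge b$ for all $k\ge0$.
Write $V^2$ using $\xi$ for the first $\ell$ variables and $\eta$ for the others.
If all its coefficients have valuation at least $d$, then
\[
\ord_p\,[\mu_1,\mu_2]_{\ell,j}\ge a\ell+bj+d.
\]
Recall also that $n=143m+O(1)$ and $\ell+j=5m+O(1)$.

For $p=2$ we use (\ref{eq:mu01}), with $\xi=(v-25)/64$ and $\eta=4v$. We have
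\[
w=2^{4B-6C}\,\xi^{-C}\,(25+64\xi)^A\,(1+4\xi)^B.
\]
After the substitution $x=64\xi$, both square roots in (\ref{eq:rho1}) lie in $\ZZ_2[[\xi]]$,
and $dx/20=\frac{16}5\,d\xi$. Hence $\ord_2\rho_1(w\xi^k)\ge4B-6C=8m$.
The polynomial part of $wv^k$ has integer coefficients and degree $38m+k$.
So (\ref{eq:rho0}) gives $\ord_2\rho_0(w\eta^k)\ge-76m$.
In $V$, a difference of two of the first $\ell$ variables is divisible by $64$,
and every other difference has denominator $4$. With (\ref{eq:eps}), the valuation of a term is at least
\begin{align*}
8m\ell+(n-76m)\,j+6\ell(\ell-1)-4\ell j-2j(j-1)&-O(m)\\
=190\,m^2-21\,mj+8j^2&-O(m).
\end{align*}
The minimum of this quadratic in $j$ is $\left(190-\frac{441}{32}\right)m^2=\frac{5639}{32}m^2$.

For $p=3$ we use (\ref{eq:muIJ}), with $\xi=v$ and $\eta=v/9$.
By (\ref{eq:integral}), $\ord_3I(w\xi^k)\ge0$. The Taylor series of $w\eta^k$ at $v=0$ lies in
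$9^{A+B}\,\ZZ_3[[\eta]]$, and all numbers $9^{-e}c_e$ are $3$-integral.
Lemma \ref{th:twosums} gives $\ord_3J(w\eta^k)\ge128m$. The valuation of a term is at least
\[
(128m-n)\,j+2j(j-1)-O(m)=-15\,mj+2j^2-O(m)\ge-\tfrac{225}8m^2-O(m).
\]

For $p=5$ we use (\ref{eq:mu01}), with $\xi=(v-25)/25$ and $\eta=v$. Now
\[
w=25^{A-C}\,\xi^{-C}\,(1+\xi)^A\,(16+25\xi)^B.
\]
Formula (\ref{eq:rho1}) with $x=25\xi$ gives $\ord_5\rho_1(w\xi^k)\ge-6m$, while
$\ord_5\rho_0(w\eta^k)\ge0$. The valuation of a term is at least
$-6m\ell+2\ell^2-O(m)\ge-\frac92m^2-O(m)$.
\end{proof}

\subsection{Degeneration modulo larger primes}

For $p\ge7$ the entries of $\Delta_h$ are $p$-integral, by (\ref{eq:integral}).
For many such primes the Hankel matrix loses rank modulo $p$, because the pulled-back
differentials become exact.

\begin{lemma} \label{th:rank}
Let $p\ge7$ be a prime. Let $a,b\in\ZZ+\frac12$ and $c,d\in\ZZ$ satisfy $a+b+1=c+d$.
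Define the integers
\begin{align*}
e_1&=\left(ap+\tfrac12-A\right)_+, & e_2&=\left(bp+\tfrac12-B\right)_+,\\
e_3&=(C-cp)_+, & e_4&=(A+B-C+2h-1-dp)_+.
\end{align*}
Then $\ord_p\Delta_h\ge h-e_1-e_2-e_3-e_4$.
\end{lemma}
\begin{proof}
Let $D=v^{e_1}(v-9)^{e_2}(v-25)^{e_3}$. We first show that
\begin{equation} \label{eq:modp}
\mu(f)\equiv0\pmod p\qquad\mbox{if }f\in D\,\ZZ[v]\mbox{ and }\deg f\le2h-2-e_4.
\end{equation}
The function $\Theta=y\,v^{a-1/2}(v-9)^{b-1/2}(v-25)^{-c}$ is rational in $u$.
Since $y^{p+1}=\big(v(v-9)\big)^{(p+1)/2}$, we have $wf/y=\Theta^pR$, where
\[
R=f\cdot v^{A-ap-1/2}\,(v-9)^{B-bp-1/2}\,(v-25)^{cp-C}.
\]
Here $R\in\ZZ[v]$, because $D$ divides $f$. Using $a+b-c=d-1$ we get
\[
\deg R\le(A+B-C+2h-1-e_4)-2-(d-1)\,p\le p-2.
\]
So $R$ has a polynomial antiderivative $\widetilde R$ over $\FF_p$.
Over $\FF_p(u)$ the form $wf\,dv/y=d(\Theta^p\widetilde R)$ is exact, and its residues are zero.
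By (\ref{eq:param})--(\ref{eq:param2}), the Laurent expansions of $wf\,du/u$ at $u=0$ and $u=9$
are $p$-integral, and they reduce to the expansions of the reduced form.
Hence $\rho_0(wf)\equiv\rho_1(wf)\equiv0$, which proves (\ref{eq:modp}).

Put $N=h-e_1-e_2-e_3-e_4$. The monic polynomials $Dv^k$ with $0\le k<N$ have distinct degrees,
at most $h-1-e_4$. By (\ref{eq:modp}), they lie in the kernel of the Hankel matrix modulo $p$.
Thus the corank modulo $p$ is at least $N$, and $\ord_p\Delta_h\ge N$.
\end{proof}

\begin{lemma} \label{th:sum}
For $h\in\{5m,5m+1\}$ we have
\[
\sum_{p\ge7}\ord_p\Delta_h\cdot\log p\ge63.147\,m^2-o(m^2).
\]
\end{lemma}
\begin{proof}
With the values (\ref{eq:context}), Lemma \ref{th:rank} gives
$\ord_p\Delta_h\ge m\,\tau(p/m)-2$, where
\[
\tau(x)=5-(ax-23)_+-(bx-41)_+-(26-cx)_+-(48-dx)_+.
\]
We use six choices of $(a,b,c,d)$. For each of them, the table lists the vertices of
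the graph of $\tau$ over the interval where $\tau\ge0$, and the area under that graph, rounded down.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l|r}
(a,b,c,d) & x & \tau(x) & \mbox{area}\\ \hline
(\frac12,\frac12,1,1) & 43,\ 46,\ 48,\ 56 & 0,\ 3,\ 4,\ 0 & 27.500\\
(\frac12,\frac32,1,2) & 23,\ 24,\ 26,\ \frac{82}3,\ \frac{92}3 & 0,\ 3,\ 5,\ 5,\ 0 & 24.500\\
(\frac32,\frac52,2,3) & \frac{43}3,\ \frac{46}3,\ 16,\ \frac{82}5,\ \frac{69}4
 & 0,\ 3,\ 4,\ \frac{17}5,\ 0 & 6.758\\
(\frac32,\frac72,2,4) & \frac{23}2,\ \frac{82}7,\ 12,\ 13,\ \frac{92}7
 & 0,\ \frac97,\ 2,\ \frac12,\ 0 & 1.892\\
(\frac52,\frac92,3,5) & \frac{69}8,\ \frac{26}3,\ \frac{82}9,\ \frac{46}5,\ \frac{48}5,\ \frac{69}7
 & 0,\ \frac13,\ \frac{23}9,\ \frac{13}5,\ \frac95,\ 0 & 1.989\\
(\frac72,\frac{13}2,4,7) & \frac{69}{11},\ \frac{82}{13},\ \frac{13}2,\ \frac{46}7,\ \frac{48}7,\ \frac{69}{10}
 & 0,\ \frac5{13},\ \frac54,\ \frac97,\ \frac37,\ 0 & 0.508
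\end{array}
\]
The six intervals are disjoint, and the listed areas add up to $63.147$.
By the prime number theorem with an effective error term, the sum of
$\big(m\,\tau(p/m)-2\big)\log p$ over the primes with $p/m$ in one of the intervals equals
$m^2\int\tau(x)\,dx+o(m^2)$. The remaining primes $p\ge7$ contribute non-negative terms.
\end{proof}

\section{The analytic estimate}
\label{sec:analytic}

\begin{theorem} \label{th:upper}
For $h\in\{5m,5m+1\}$ we have $\log|\Delta_h|\le146.88\,m^2+O(m\log m)$.
\end{theorem}

The proof takes up this section. We expand $\Delta_h$ by (\ref{eq:heine}) and (\ref{eq:muI1}).
Put $\mu_1(f)=I(wf)$, $\mu_2(f)=\rho_1(wf)$, and
$Z_j=\big|[\mu_1,\mu_2]_{\ell,j}\big|/(\ell!\,j!)$ with $\ell=h-j$. By (\ref{eq:eps}),
\begin{equation} \label{eq:expand}
|\Delta_h|\le(2q)^h\sum_{j=0}^h e^{-143\kappa mj}\,Z_j,
\qquad h\log(2q)\le0.0715\,m^2+O(m).
\end{equation}
For a given $j$ we set
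\[
s=5j/h\in[0,5],\qquad \sigma=5-s.
\]
Both $j-sm$ and $\ell-\sigma m$ lie in $[0,1]$.

\subsection{Reduction to Selberg integrals}

We represent $\mu_1$ by the integral (\ref{eq:euler}) over $x\in[0,9]$.
For $\mu_2$ we integrate $wf\,dv/(2\pi i\,y)$ over the circle
\[
v=9+\frac{26}{1+it},\qquad t\in\RR.
\]
This circle has the diameter $[9,35]$. The branch of $y$ with $y(25)=20$ is holomorphic inside it,
and $w/y$ is continuous at $v=9$. Write $Y=t^2$. For real $a\neq35$,
\[
|v-a|^2=(35-a)^2\,\frac{1+\gamma_aY}{1+Y},\qquad \gamma_a=\left(\frac{9-a}{35-a}\right)^2.
\]
In particular $\gamma_9=0$, and $\gamma_x\le\gamma_0$ for $x\in[0,9]$. The two constants that matter are
\[
\gamma_0=\frac{81}{1225},\qquad \gamma:=\gamma_{25}=\frac{64}{25}.
\]
On the circle we also have
\[
|v-v'|^2=\frac{26^2\,(t-t')^2}{(1+Y)(1+Y')},\qquad |dv|=\frac{26\,dt}{1+Y},\qquad
\frac1{|y|}\le(1+Y)^{1/4},
\]
and
\[
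|w(v)|=e^{\omega m}\,(1+\gamma_0Y)^{23m/2}\,(1+\gamma Y)^{-13m}\,(1+Y)^{-19m},
\]
where $\omega=23\log35+41\log26-26\log10=155.48775\ldots$.

Take absolute values in the $h$-fold integral for $Z_j$, and replace $\gamma_x$ by $\gamma_0$
in the mixed factors $|v-x|^2$ of $V^2$. The two groups of variables separate:
\begin{equation} \label{eq:separate}
Z_j\le e^{\omega mj}\,26^{j^2}\cdot
\frac1{j!}\int_{\RR^j}V(t)^2\prod_{k=1}^jW_1(t_k)\,dt_k\cdot
\frac1{\ell!}\int_{[0,9]^\ell}V(x)^2\prod_{k=1}^\ell W_2(x_k)\,dx_k,
\end{equation}
with
\begin{align*}
W_1(t)&=(1+\gamma_0Y)^{23m/2+\ell}\,(1+\gamma Y)^{-13m}\,(1+Y)^{-19m-h+1/4},\\
W_2(x)&=x^{23m-1/2}\,(9-x)^{41m-1/2}\,(25-x)^{-26m}\,(35-x)^{2j}.
\end{align*}
To compare these weights with those in (\ref{eq:selberg})--(\ref{eq:cauchy}), define
\begin{align*}
g_s(Y)&=(6+s)\log(1+\gamma Y)-24\log(1+Y)+(16.5-s)\log(1+\gamma_0Y),\\
k_s(x)&=5.4\log(9-x)-26\log(25-x)+2s\log(35-x),
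\end{align*}
and put $G(s)=\sup_{Y\ge0}g_s(Y)$, $K(s)=\sup_{0\le x<9}k_s(x)$.
Both suprema are finite; for $G$ this is because the three coefficients add up to $-1.5$.

Finally, let $\Phi(x)=\frac12x^2\log x$, with $\Phi(0)=0$, and
\begin{align} \label{eq:S}
S(s)={}&(\omega-143\kappa)\,s+s^2\log\tfrac{65}4-s\,(s+38)\log2+\sigma\,(58.6+\sigma)\log9 \nonumber\\
&+\big[\Phi(s)+\Phi(38+s)-\Phi(38)-2\Phi(19+s)+2\Phi(19)\big] \nonumber\\
&+\big[\Phi(\sigma)+\Phi(23+\sigma)-\Phi(23)+\Phi(35.6+\sigma)-\Phi(35.6) \nonumber\\
&\qquad-\Phi(58.6+2\sigma)+\Phi(58.6+\sigma)\big].
\end{align}

\begin{lemma} \label{th:E}
Put $E(s)=S(s)+s\,G(s)+\sigma K(s)$. Uniformly in $j$,
\[
\log\left(e^{-143\kappa mj}\,Z_j\right)\le E(s)\,m^2+O(m\log m).
\]
\end{lemma}
\begin{proof}
Both $1+\gamma_0Y$ and $(1+Y)^{1/4}$ are at most $1+\gamma Y$. Hence
\begin{align*}
W_1(t)&\le e^{mG(s)}\,(1+\gamma t^2)^{-b},\qquad b=(19+s)\,m-2,\\
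W_2(x)&\le35^2\,e^{mK(s)}\,x^{23m-1/2}\,(9-x)^{35.6m-1/2}.
\end{align*}
Insert these bounds in (\ref{eq:separate}), and substitute $t\mapsto5t/8$, $x\mapsto9x$.
The first substitution turns $26^{j^2}$ into $(65/4)^{j^2}$. The second one contributes
$9^{\ell(58.6m+\ell-1)}$. We are left with integral (\ref{eq:cauchy}), and with
integral (\ref{eq:selberg}) for $\alpha=23m+\frac12$, $\beta=35.6m+\frac12$.

Suppose that $z\ge1$ runs in unit steps from $x_1m+O(1)$ to $x_2m+O(1)$, where
$0\le x_1\le x_2\le70$. By Stirling's formula,
\[
\sum_z\log\Gamma(z)=\big(\Phi(x_2)-\Phi(x_1)\big)\,m^2
+(x_2^2-x_1^2)\left(\tfrac12\log m-\tfrac34\right)m^2+O(m\log m).
\]
In (\ref{eq:cauchy}) the ranges $[x_1,x_2]$ are $[0,s]$ and $[38,38+s]$ in the numerator,
and twice $[19,19+s]$ in the denominator. In (\ref{eq:selberg}) they are $[0,\sigma]$,
$[23,23+\sigma]$ and $[35.6,35.6+\sigma]$ in the numerator, and
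$[58.6+\sigma,58.6+2\sigma]$ in the denominator. In each case the terms with $x_2^2-x_1^2$ cancel,
and the two brackets of (\ref{eq:S}) remain. The power of $2$ in (\ref{eq:cauchy})
gives the third term of (\ref{eq:S}).
\end{proof}

\subsection{The numerical bound}

\begin{lemma} \label{th:numerics}
We have $E(s)<146.805$ for all $s\in[0,5]$.
\end{lemma}
\begin{proof}
Write $s=3.4+\delta$, so that $\sigma=1.6-\delta$. We bound $S$, $G$ and $K$ in turn.

The six terms of (\ref{eq:S}), each bracket counting as one term, have the following values
and derivatives at $s=3.4$, to within $10^{-4}$:
\[
\begin{array}{l|rrrrrr}
\mbox{value} & 72.5077 & 32.2304 & -97.5674 & 211.6367 & 74.4535 & -71.2013\\
d/ds & 21.3258 & 18.9590 & -31.0530 & -135.7885 & 19.0187 & 48.9683
\end{array}
\]
The sums are $S(3.4)=222.0594\ldots$ and $S'(3.4)=-58.569\ldots$.
The function $S$ is continuously differentiable on $[0,5]$. In the interior,
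\begin{align*}
\exp S''(s)&=\left(\frac{585}{8}\right)^2\frac{s\,(38+s)}{(19+s)^2}\cdot
\frac{\sigma\,(23+\sigma)(35.6+\sigma)(58.6+\sigma)}{(58.6+2\sigma)^4}\\
&\le\left(\frac{585}{8}\right)^2\cdot\frac{2s}{19}\cdot\frac{\sigma}{4\cdot58.6}<15.1,
\end{align*}
because $s\sigma\le25/4$. Thus $S''<2.72$, and
\begin{equation} \label{eq:Sbound}
S(s)\le222.06-58.57\,\delta+0.001\,|\delta|+1.36\,\delta^2.
\end{equation}

For each $Y$, the value $g_s(Y)$ is an affine non-decreasing function of $s$.
Hence $G$ is convex and non-decreasing. For $s\ge3.4$, the numerator of the rational function $g_s'(Y)$
is a quadratic polynomial with a negative leading coefficient and a positive constant term.
So $g_s$ attains its maximum at the only positive zero of $g_s'$. We have
\[
\begin{array}{lll}
g_{3.4}'(0.027)=0.003\ldots, & g_{3.4}'(0.028)=-0.027\ldots, & g_{3.4}(0.027)=0.0122\ldots,\\[2pt]
g_{5}'(0.16)=0.040\ldots, & g_{5}'(0.17)=-0.139\ldots, & g_{5}(0.16)=0.3353\ldots.
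\end{array}
\]
Each of the three terms of $g_s'$ is monotone. Bounding them by their endpoint values gives
$g_{3.4}'<0.25$ on $[0.027,0.028]$ and $g_5'<0.25$ on $[0.16,0.17]$.
Therefore $G(3.4)<0.013$ and $G(5)<0.34$. Monotonicity and convexity yield
\begin{equation} \label{eq:Gbound}
G(s)\le0.013+0.21\,(\delta)_+.
\end{equation}

The function $k_s$ is concave on $[0,9)$, since there $(9-x)/(25-x)\le9/25$,
and $26\cdot(9/25)^2<5.4$. We have
\[
k_{3.4}(3.6)=-47.1033\ldots,\qquad k_{3.4}'(3.6)=-0.0016\ldots.
\]
The tangent line at $x=3.6$ shows that $K(3.4)<-47.097$. Further,
$k_s(x)=k_{3.4}(x)+2\delta\log(35-x)$, and $6.516<2\log(35-x)<7.111$. Hence
\begin{equation} \label{eq:Kbound}
K(s)\le-47.097+\left\{\begin{array}{ll}
7.111\,\delta, & \mbox{if }\delta\ge0,\\ 6.516\,\delta, & \mbox{if }\delta\le0.
\end{array}\right.
\end{equation}

Multiply (\ref{eq:Gbound}) by $3.4+\delta\ge0$ and (\ref{eq:Kbound}) by $1.6-\delta\ge0$,
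and add both to (\ref{eq:Sbound}). The result is
\[
E(s)\le146.749+\left\{\begin{array}{ll}
0.64\,\delta-5.5\,\delta^2, & \mbox{if }\delta\ge0,\\
1.04\,|\delta|-5.1\,\delta^2, & \mbox{if }\delta\le0.
\end{array}\right.
\]
In both cases $E(s)\le146.749+1.04^2/20<146.805$.
\end{proof}

By (\ref{eq:expand}) and Lemmas \ref{th:E} and \ref{th:numerics},
\[
\log|\Delta_h|\le(146.805+0.0715)\,m^2+O(m\log m).
\]
This proves Theorem \ref{th:upper}, and completes the proof of Theorem \ref{th:main}.

\begin{thebibliography}{99}

\bibitem{aar} G.~E. Andrews, R.~Askey and R.~Roy.
{\em Special Functions}. Cambridge University Press, 1999.

\bibitem{bakercoates} A.~Baker and J.~Coates.
Fractional parts of powers of rationals.
{\em Math. Proc. Cambridge Philos. Soc.}, 77:269--279, 1975.

\bibitem{bennett} M.~A. Bennett.
Fractional parts of powers of rational numbers.
{\em Math. Proc. Cambridge Philos. Soc.}, 114:191--201, 1993.

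\bibitem{beukers} F.~Beukers.
Fractional parts of powers of rationals.
{\em Math. Proc. Cambridge Philos. Soc.}, 90:13--20, 1981.

\bibitem{brown} F.~Brown.
Mellin transforms, transfinite diameter and rational approximations of integrals.
arXiv:2604.20741, 2026.

\bibitem{cdt} F.~Calegari, V.~Dimitrov and Y.~Tang.
Arithmetic holonomy bounds and effective Diophantine approximation.
arXiv:2510.04156, 2025.

\bibitem{chudnovsky} G.~V. Chudnovsky.
On the method of Thue--Siegel.
{\em Ann. of Math.}, 117:325--382, 1983.

\bibitem{davidsonraja} M.~Davidson and A.~Raja.
Four-window Pearson determinants and the irrationality measure of $\zeta(3)$.
arXiv:2612.04171, 2026.

\bibitem{dubickas} A.~Dubickas.
A lower bound for the quantity $\|(3/2)^k\|$.
{\em Russian Math. Surveys}, 45(4):163--164, 1990.

\bibitem{forrester} P.~J. Forrester and S.~O. Warnaar.
The importance of the Selberg integral.
{\em Bull. Amer. Math. Soc.}, 45:489--534, 2008.

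\bibitem{habsieger} L.~Habsieger.
Explicit lower bounds for $\|(3/2)^k\|$.
{\em Acta Arith.}, 106:299--309, 2003.

\bibitem{mahler} K.~Mahler.
On the fractional parts of the powers of a rational number (II).
{\em Mathematika}, 4:122--124, 1957.

\bibitem{shohat} J.~Shohat.
A differential equation for orthogonal polynomials.
{\em Duke Math. J.}, 5:401--417, 1939.

\bibitem{stephan} R.~Stephan.
Transcendence criteria for the minimal word of the rational base $3/2$.
arXiv:2609.19007, 2026.

\bibitem{vidunas} R.~Vidunas.
Dihedral Gauss hypergeometric functions.
arXiv:0807.4888, 2008.

\bibitem{zudilin} W.~Zudilin.
A new lower bound for $\|(3/2)^k\|$.
{\em J. Th\'eor. Nombres Bordeaux}, 19:311--323, 2007.

\bibitem{zudilindet} W.~Zudilin.
A determinantal approach to irrationality.
{\em Constr. Approx.}, 45:301--310, 2017.

\end{thebibliography}

\end{document}
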